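# A damped-oscillator proof of the classification of self-similar profiles for fast diffusion with a weighted source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iagar, Muñoz and Sánchez proved existence and non-existence theorems for global and extinguishing self-similar solutions of $u_t=\Delta u^m+|x|^\sigma u^p$, $0<m<1$, by analysing two three-dimensional dynamical systems. We give a short, elementary proof of both theorems in full. The two profile equations become a single equation for a particle with variable friction, and the proof follows the energy of that particle. The method also gives an explicit non-existence range and the multiplicity of fast-decaying extinction profiles that those authors expected.

## 1. Introduction

Let $N\ge1$ and consider
$$u_t=\Delta u^m+|x|^\sigma u^p,\qquad 0<m<1,\quad \sigma>0,\quad 1<p<p_L:=1+\frac{\sigma(1-m)}2. \tag{1}$$
These restrictions are assumed throughout. Put
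$$\alpha=\frac{\sigma+2}{2(p_L-p)},\qquad \beta=\frac{p-m}{2(p_L-p)}.$$
The functions $(T-t)^\alpha f(|x|(T-t)^\beta)$ and $t^\alpha f(|x|t^\beta)$ solve (1) when
$$(f^m)''+\frac{N-1}{\xi}(f^m)'\pm(\alpha f+\beta\xi f')+\xi^\sigma f^p=0, \tag{2}$$
with the upper and lower sign respectively.

A *profile* is a solution $f\ge0$, $f\not\equiv0$, of (2) with $f^m\in C^1([0,\infty))\cap C^2((0,\infty))$ and $(f^m)'(0)=0$. Thus profiles are regular at the origin, as in [1]. We speak of *extinction profiles* for the upper sign and *global profiles* for the lower sign. The *height* of a profile is $f(0)$. A profile is

- *fast* if $f(\xi)\sim C\xi^{-(N-2)/m}$ as $\xi\to\infty$ for some $C>0$;
- *slow* if $f(\xi)\sim C\xi^{-(\sigma+2)/(p-m)}$ as $\xi\to\infty$ for some $C>0$.

For $N\le2$ set $p_c=p_s=\infty$. For $N\ge3$ set
$$p_c=\frac{m(N+\sigma)}{N-2},\quad p_s=\frac{m(N+2\sigma+2)}{N-2},\quad m_c=\frac{N-2}{N},\quad m_s=\frac{N-2}{N+2}.$$

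**Theorem 1.** *Every profile is positive and satisfies, with $D=f(0)^{m-1}$,*
$$f(\xi)=\Big[D\pm\frac{\alpha(1-m)}{2mN}\xi^2+o(\xi^2)\Big]^{-1/(1-m)}\qquad(\xi\to0). \tag{3}$$
*Every extinction profile is strictly decreasing. Moreover:*

**(G1)** *If $p\le p_s$, there is no global profile.*

**(G2)** *If $p>p_s$, there is a slow global profile of every sufficiently small height. There is also a global profile of maximal height, and it is fast.*

**(E1)** *There is no extinction profile if $N\le2$, or if $N\ge3$ and*
$$p-p_c<\frac{m(\sigma+2)}{4(1+m)^2(N-2)}\,\frac{e^{-4\alpha}}{\alpha^2}. \tag{4}$$

**(E2)** *If $p>p_s$, there is an extinction profile of every positive height. All extinction profiles are slow, and none is fast.*

**(E3)** *If $p<p_s$, no extinction profile is slow. If $1<p_s<p_L$, there is $p_0\in(\max\{1,p_c\},p_s)$ such that a fast extinction profile exists for every $p\in(p_0,p_s)$.*

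Theorem 1 contains both main theorems of Iagar, Muñoz and Sánchez [1]. To compare the statements, note that for $N\ge3$,
$$p_L-p_s=\Big(1+\frac\sigma2\Big)\Big(1-\frac m{m_s}\Big),\qquad p_L-p_c=\Big(1+\frac\sigma2\Big)\Big(1-\frac m{m_c}\Big).$$

- Parts 1 and 2 of [1, Theorem 1.1] follow from (G2). Part 3 follows from (G1), since $m\ge m_s$ forces $p<p_s$.
- Part 1 of [1, Theorem 1.2] follows from (E3), since $1<p_s<p_L$ means $\frac{N-2}{N+2+2\sigma}<m<m_s$. Part 2 follows from (E2).
- Part 3 of [1, Theorem 1.2] follows from (E1). If $m\ge m_c$, then $p<p_c$ and (4) holds. If $m<m_c$, then $p_c<p_L$, and the right side of (4) is positive and continuous for $p<p_L$. Hence (4) holds for all $p<p_1$, with some $p_1>p_c$. We may take $p_1\le p_0$ when $p_0$ is defined.

One further paragraph of proof gives the following multiplicity result, which was left open at the end of [1, Section 8].

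**Theorem 2.** *Let $1<p_s<p_L$ and let $J\ge1$ be an integer. For all $p<p_s$ sufficiently close to $p_s$, there are fast extinction profiles $f_0,\dots,f_{J-1}$ such that $\xi^{(\sigma+2)/(p-m)}f_j(\xi)$ has exactly $j$ local minima in $(0,\infty)$.*

### Previous work and what is new

To my knowledge, the only existing proof of the two theorems of [1] is the original one. It uses nineteen lemmas on two quadratic systems in $\mathbb R^3$. Its tools include Poincaré compactification, centre manifolds, Dulac's criterion, Poincaré–Bendixson theory, and an appendix on a degenerate equilibrium at infinity. The recent paper [2] uses the same technique for $m\ge1$. For the equation without a source, fast extinction profiles were constructed by Peletier and Zhang [3], and Hui [4] has given a different construction.

The main contribution here is the proof, which uses only basic ODE theory and scalar differential inequalities. The explicit range (4), the statements about heights, and Theorem 2 also go beyond the theorems of [1].

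Several ingredients are classical. The change of variables is that of Emden and Fowler [5]; it appears in [1, Section 9] for stationary solutions only. Shooting in the height is familiar from Haraux and Weissler [6], and counting oscillations about a singular steady state from work such as Troy's [7]. The idea of obtaining (E3) by perturbing from $p=p_s$ comes from [1]. At $p=p_s$, the zero level of our energy is the barrier cylinder used there.

## 2. Reduction to an oscillator

Set
$$r=\frac1m,\quad q=\frac pm,\quad k=\frac{\sigma+2}{q-1},\quad \ell=N-2-k,\quad a=\ell-k,\quad b=k\ell,\quad \mu=\frac1\beta .$$
Then $q>r>1$ and $k,\mu>0$, and
$$\mu=k(r-1)-2,\qquad rk=\alpha\mu,\qquad rk-N=\mu-\ell. \tag{5}$$
For $N\le2$ the numbers $a,b,\ell$ are negative. For $N\ge3$,
$$\ell=\frac{(N-2)(p-p_c)}{p-m},\qquad a=\frac{(N-2)(p-p_s)}{p-m}.$$

### The initial value problem

If $f$ is a profile, then $f^m$ solves
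$$v''+\frac{N-1}\rho v'+\lambda v^{r-1}(kv+\rho v')+\rho^\sigma v^q=0,\qquad v'(0)=0, \tag{6}$$
with $\lambda=\pm r\beta$. An equivalent form of (6) is
$$v'=-m\lambda\rho v^r-\rho^{1-N}I,\qquad I(\rho)=\int_0^\rho t^{N-1}\big[t^\sigma v^q+\lambda(k-mN)v^r\big]\,dt. \tag{7}$$
Interpret the powers of $v$ as zero when $v<0$; they are then locally Lipschitz. For each value of $v(0)$, the contraction principle gives a unique local solution of (7). It continues as long as it stays bounded, and it depends continuously on $(\lambda,p)$ in $C^1$ on compact intervals.

If $v(0)=0$, then $v\equiv0$. If $v=v'=0$ at some $\rho>0$, then $I=0$ there too, and uniqueness for the first-order system in $(v,I)$ again gives $v\equiv0$. So zeros of nontrivial solutions are simple, and profiles are positive.

By (7), $(f^m)'(\xi)/\xi\to\mp\alpha f(0)/N$ as $\xi\to0$. Since $(f^{m-1})'=\frac{m-1}{m}(f^m)'/f$, this proves (3).

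We normalise the height $A=f(0)$ by writing $f(\xi)^m=A^mv(\rho)$ with $\rho=A^{\beta/\alpha}\xi$. Then $v$ solves (6) with
$$v(0)=1,\qquad \lambda=\pm r\beta A^{1/\alpha}.$$
From now on $v=v_\lambda$ is the solution with $v(0)=1$, for any $\lambda\in\mathbb R$. Call $\lambda$ *admissible* if $v_\lambda$ exists and is positive on $[0,\infty)$. Extinction profiles correspond bijectively to admissible $\lambda>0$, and global profiles to admissible $\lambda<0$. The height increases with $|\lambda|$.

While $v>0$, equation (6) can also be written as
$$(\omega v')'=-\omega v^r\big[\lambda k+\rho^\mu(\rho^kv)^{q-r}\big],\qquad \omega=\rho^{N-1}\exp\Big(\lambda\int_0^\rho tv^{r-1}dt\Big). \tag{8}$$
For $\lambda\ge0$ this gives $v'<0$. Hence extinction profiles are strictly decreasing. Also, if $\lambda\ge0$ is not admissible, then $v_\lambda$ has a first zero.

### The oscillator

Up to the first zero of $v$, if there is one, put
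$$s=\ln\rho,\qquad w(s)=\rho^kv(\rho)\quad\big(=\xi^kf(\xi)^m\big).$$
With dots denoting $d/ds$, equation (6) becomes
$$\ddot w+(a+h)\dot w+V'(w)=0,\qquad h=\lambda e^{-\mu s}w^{r-1},\qquad V(w)=\frac{w^{q+1}}{q+1}-\frac b2w^2. \tag{9}$$
The energy $E=\frac12\dot w^2+V(w)$ and the logarithmic derivative $y=\dot w/w=k+\rho v'/v$ satisfy
$$\dot E=-(a+h)\dot w^2, \tag{10}$$
$$\dot y=(k-y)(y+\ell)-hy-w^{q-1}. \tag{11}$$
As $s\to-\infty$ we have $w\sim e^{ks}$, $y\to k$ and $E\to0$.

If $b\le0$, then $V'>0$ on $(0,\infty)$. If $b>0$, then $V$ decreases to a negative minimum at $w_*=b^{1/(q-1)}$ and then increases. In that case let $\bar w$ be its positive zero, so that $E<0$ forces $0<w<\bar w$.

Since $w$ is not constant, uniqueness for (9) shows that its critical points are nondegenerate. At a local minimum we have $V'(w)<0$, hence $w<w_*$ and $E<0$. At a local maximum we have $V'(w)>0$. If $\lambda$ is admissible and $w$ has finitely many local minima, then $w$ is eventually strictly monotone.

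**Lemma.** *Let $\lambda$ be admissible, and take limits as $s\to\infty$.*

*(a) If $w$ is eventually monotone, it has a finite limit.*

*(b) If $w$ has a finite limit $w_\infty$, then $V'(w_\infty)=0$ and $\dot w\to0$. In particular $E\to V(w_\infty)\le0$.*

*(c) If $\ell>0$ and $w\to0$, then $e^{\ell s}w=\rho^{N-2}v$ has a finite positive limit.*

*Proof.* The function $P=-\dot w-aw-mhw$ satisfies $\dot P=V'(w)+m\mu hw$.

(a) Otherwise $w$ eventually increases to $\infty$. For $s\ge0$ we have $|hw|\le|\lambda|w^r$. Since $q>r>1$, it follows that $\dot P\ge w^q/2$ and $P\le Cw^r$ for large $s$. So eventually $P>0$ and $\dot P\ge cP^{q/r}$ with $c>0$. Then $P$ blows up in finite time, a contradiction.

(b) Here $h\to0$, $\dot P\to V'(w_\infty)$, and $\dot w+P$ converges. Thus $\dot w(s)/s\to-V'(w_\infty)$, and this limit must vanish because $w$ is bounded. Consequently the oscillation of $\dot w$ on $[s,s+1]$ tends to $0$. So does its mean $w(s+1)-w(s)$. Hence $\dot w\to0$.

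(c) Fix $\varepsilon\in(0,\ell)$. Since $h\to0$ and $w\to0$, equation (11) gives $c>0$ such that, for large $s$,
$$\dot y\le-cy^2\ \text{ where } y\le-\ell-\varepsilon,\qquad \dot y\ge c\ \text{ where } -\ell+\varepsilon\le y\le0.$$
If $y\le-\ell-\varepsilon$ at a large time, then $y$ blows up in finite time. If $y\ge-\ell+\varepsilon$ at a large time, then $y$ becomes and stays positive, contrary to $w\to0$. Hence $y\to-\ell$, and $R=hy+w^{q-1}$ decays exponentially.

The function $\eta=y+\ell$ tends to zero and solves $\dot\eta=(k-y)\eta-R$, with $k-y>0$ for large $s$. Therefore $|\eta(s)|\le\int_s^\infty|R|$ for large $s$. So $\eta=\frac{d}{ds}\ln(e^{\ell s}w)$ is integrable at $+\infty$. ∎

When $\ell>0$, we call an admissible $\lambda$ *fast* if $w\to0$ and *slow* if $w\to w_*$. By the Lemma, this agrees with the terminology for profiles.

## 3. Non-existence: proof of (G1) and (E1)

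Suppose $\lambda$ is admissible. Let $\tau$ be the first local minimum point of $w$, or $\tau=\infty$ if there is none. By Section 2,
$$w\text{ is bounded on }(-\infty,\tau),\qquad \lim_{s\to\tau}E(s)\le0. \tag{12}$$
In each case we contradict (12).

**Proof of (G1).** Let $a\le0$ and $\lambda\le0$, not both zero. Then $a+h<0$, so $E$ increases strictly from $E(-\infty)=0$. This contradicts (12), so $\lambda$ is not admissible. ∎

**Proof of (E1).** Let $\lambda>0$ and put $\delta=\mu/(2(r+1))$. The hypothesis of (E1) says that
$$b<\delta^2e^{-4\alpha}. \tag{13}$$
Indeed, $b<0$ for $N\le2$. For $N\ge3$, (13) is the same as (4), because
$$b=\frac{m\alpha^2\mu^2(N-2)(p-p_c)}{\sigma+2},\qquad \delta=\frac{m\mu}{2(1+m)}.$$
We will find a time at which the energy is positive and the remaining friction is too small to use it up.

By (5), $\delta<\min\{k,\mu\}$. By (13), $\ell<\delta^2/k<\delta$. Thus $a<0$ and $rk-N=\mu-\ell>0$. Hence $I>0$ in (7), which gives $\rho v'/v<-mh$, that is,
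$$h<r(k-y). \tag{14}$$

The function $e^{-\delta s}w$ tends to $0$ at $-\infty$. It has negative derivative at $\tau$ if $\tau<\infty$, and it tends to $0$ at $\tau$ otherwise. So it attains its maximum over $(-\infty,\tau)$ at some $s_1$. There $y=\delta$, and (14) gives $h(s_1)<rk=\alpha\mu$.

Write $w_1=w(s_1)$. On $[s_1,\tau)$ we have $w\le w_1e^{\delta(s-s_1)}$. Since $(r+1)\delta=\mu/2$, it follows that
$$h\le g\quad\text{and}\quad hw^2\le gw_1^2,\qquad\text{where } g=\alpha\mu e^{-\mu(s-s_1)/2},\quad \int_{s_1}^\infty g=2\alpha.$$

Let $b_+=\max\{b,0\}$ and $F=2E+b_+w_1^2$. From $\dot w^2\le2E+b_+w^2$ we get $F(s_1)\ge\delta^2w_1^2$, so $E(s_1)>0$. As long as $E\ge0$, (10) gives
$$\dot F\ge-2h\dot w^2\ge-2h(2E+b_+w^2)\ge-2gF.$$
Hence $F\ge\delta^2e^{-4\alpha}w_1^2$, that is,
$$2E\ge(\delta^2e^{-4\alpha}-b_+)\,w_1^2>0 .$$
So $E$ cannot reach zero, and this bound holds on all of $[s_1,\tau)$. This contradicts (12). ∎

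## 4. The case $p>p_s$: proof of (E2) and (G2)

Here $a,b,\ell>0$.

**Step 1. An admissible $\lambda$ with bounded $w$ is fast or slow.**

Since $h\to0$, we have $\dot E\le-\frac a2\dot w^2$ for large $s$. Also $E\ge V(w_*)$. So $E$ converges, and $\dot w$ is bounded and square integrable near $+\infty$. By (9), $\ddot w$ is bounded there, so $\dot w\to0$. Thus $V(w)$ converges. Since $V$ is constant on no interval, $w$ converges, and the Lemma applies.

**Step 2. The set of slow $\lambda$ is open and contains $[0,\infty)$.**

We claim that $\lambda$ is slow if and only if, at some $s_0$ in the domain of $w$,
$$E(s_0)<0\qquad\text{and}\qquad a+\lambda e^{-\mu s_0}\bar w^{\,r-1}>0. \tag{15}$$
A slow $\lambda$ satisfies (15) for large $s_0$.

Conversely, (15) gives $a+h>0$ whenever $s\ge s_0$ and $E(s)<0$. By (10), the inequality $E\le E(s_0)<0$ therefore persists. It confines $(w,\dot w)$ to a compact subset of $\{w>0\}$. So $\lambda$ is admissible, and it is slow by Step 1.

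Condition (15) is open in $\lambda$. It holds for every $\lambda\ge0$, because $E$ then decreases strictly from $0$. This proves (E2) and the first assertion of (G2).

**Step 3. There is a constant $M$ such that $w\le M$ for all admissible $\lambda\le0$.**

Since $h\le0$, equation (11) gives
$$\dot y\le(k-y)(y+\ell)-w^{q-1}\le\tfrac14(N-2)^2-w^{q-1}\qquad\text{wherever } y\le0. \tag{16}$$
If $y$ reached $-\ell$, it would pass below $-\ell$, and then $\dot y\le-(y+\ell)^2$ would force blow-up in finite time. So $y>-\ell$ everywhere.

Choose $M>w_*$ with $(Me^{-\ell})^{q-1}\ge\frac14(N-2)^2+\ell$. Suppose that $y(s_0)=0$ and $w(s_0)>M$. Since $y>-\ell$, we have $w>Me^{-\ell}$ on $[s_0,s_0+1]$. By (16), $\dot y<-\ell$ at each point of this interval where $y\le0$. Hence $y(s_0+1)<-\ell$, which is impossible.

So $w$ has no critical value above $M$. If it ever exceeded $M$, it would increase from then on. Parts (a) and (b) of the Lemma forbid this, because $M>w_*$.

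**Step 4. There is a smallest admissible $\lambda$, and it is fast.**

Let $\lambda<0$ be admissible. By (8) and Step 3, $v'\ge0$ on $[0,\rho_1]$, where $\rho_1^\mu=k|\lambda|M^{r-q}$. Thus $\rho_1^k\le\rho_1^kv(\rho_1)\le M$, which bounds $|\lambda|$. So the infimum $\lambda_*$ of the admissible set is finite. It is negative by Step 2.

By Step 3 and continuous dependence, $0\le v_{\lambda_*}\le M\rho^{-k}$ on its interval of existence. Therefore $v_{\lambda_*}$ exists on $[0,\infty)$, and it is positive because zeros are simple. So $\lambda_*$ is admissible. It is not slow, since the slow set is open. By Step 1 it is fast, which completes (G2). ∎

## 5. The case $p<p_s$: proof of (E3) and Theorem 2

By (E1) we may assume $p>p_c$, so $a<0<\ell$.

**Step 1. No $\lambda$ is slow.**

If $w\to w_*$, then $a+h<0$ for large $s$. So $E$ is eventually strictly increasing, and by the Lemma its limit is $V(w_*)$. This contradicts $E\ge V(w_*)$.

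**Step 2. Counting minima.**

Let $n(\lambda)\in\{0,1,\dots,\infty\}$ be the number of local minima of $w$. It has two properties.

1. For each integer $j\ge0$, the condition $n>j$ is open in $(\lambda,p)\in\mathbb R\times(1,p_L)$.
2. For fixed $p$, $n$ is constant near any non-admissible $\lambda\ge0$.

The first holds because nondegenerate minima persist under perturbation.

For the second, let $\rho_0$ be the first zero of $v_\lambda$. It is simple, so it moves continuously with $\lambda$. Critical points of $w$ correspond to zeros of $kv+\rho v'$ in $(0,\rho_0)$. These zeros are simple, and the function is positive at $0$ and negative at $\rho_0$. It depends continuously on $\lambda$, uniformly near both endpoints and, by (6), in $C^1$ between them. So the number and types of its zeros are locally constant.

For $p<p_s$, the proof of (G1) shows that $\lambda=0$ is not admissible and has $E>0$. Since $E<0$ at local minima, $n(0)=0$. By property 2, $n=0$ near $\lambda=0$.

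From now on assume $1<p_s<p_L$.

**Step 3. At $p=p_s$ we have $n(1)=\infty$.**

Here $a=0$ and $h>0$, so $E$ decreases strictly from $0$. Hence $(w,\dot w)$ eventually stays in a compact subset of $\{w>0\}$. In particular $\lambda=1$ is admissible and $h\to0$.

Suppose $n(1)<\infty$. By the Lemma, $w$ tends to $w_*$, and it is eventually strictly monotone. So $\psi=\dot w/(w-w_*)$ is defined for all large $s$, where it satisfies
$$\dot\psi=-\psi^2-h\psi-\frac{V'(w)}{w-w_*}\le-\frac12\big(\psi^2+V''(w_*)\big).$$
Since $V''(w_*)=(q-1)b>0$, the function $\psi$ blows up in finite time, a contradiction.

**Step 4. Shooting.**

Fix $J\ge1$. By Step 3 and property 1, $n(1)\ge J$ for all $p<p_s$ close enough to $p_s$. For such $p$ and $0\le j<J$, put
$$\lambda_j=\inf\{\lambda\ge0:\ n(\lambda)>j\}\in(0,1].$$
Property 1 gives $n(\lambda_j)\le j$. Thus $n$ is not constant near $\lambda_j$, and $\lambda_j$ is admissible by property 2. The corresponding $w$ is eventually monotone. By the Lemma and Step 1, $\lambda_j$ is fast.

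The case $J=1$ proves (E3) and completes the proof of Theorem 1. ∎

**Proof of Theorem 2.** We must show that $n(\lambda_j)=j$. Since $n>j$ at points arbitrarily close to $\lambda_j$, it suffices to show that $n(\lambda)\le n(\lambda_j)+1$ near $\lambda_j$.

Choose $\varepsilon>0$ so small that
$$V(w_*/2)<-2\varepsilon,\qquad \tfrac14|a|w_*\sqrt{2\varepsilon}>\varepsilon.$$
Since $\lambda_j$ is fast, there is $s_0$ such that, for $\lambda=\lambda_j$,
$$\dot w(s_0)<0,\qquad E(s_0)>-\varepsilon,\qquad \lambda e^{-\mu s_0}\bar w^{\,r-1}<|a|/2.$$
These inequalities persist for $\lambda$ near $\lambda_j$. As in Step 2, the corresponding $w$ has at most $n(\lambda_j)$ local minima before $s_0$.

Suppose it has two local minima $s_1<s_2$ after $s_0$. On $[s_0,s_2]$ we have $\dot E\ge\frac12|a|\dot w^2$ wherever $E<0$. Following $E$ backwards from $E(s_2)<0$, we find that it is negative and increasing on the whole interval. Hence $-\varepsilon<E<0$ there.

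Now $w(s_1)<w_*$ and $V(w(s_1))=E(s_1)>-\varepsilon$, so $w(s_1)<w_*/2$. The next maximum occurs before $s_2$ and lies above $w_*$. Thus $w$ rises through $[w_*/2,w_*]$, with $\dot w^2=2(E-V)>2\varepsilon$. During this passage $E$ gains at least
$$\frac{|a|}2\int_{w_*/2}^{w_*}\dot w\,dw\ \ge\ \tfrac14|a|w_*\sqrt{2\varepsilon}\ >\ \varepsilon.$$
This contradicts $-\varepsilon<E<0$. ∎
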